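\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{Reaction-diffusion fronts in general domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study monostable, ignition, and bistable fronts in an arbitrary uniformly smooth domain with Dirichlet, Robin, or Neumann conditions. Using a monotonicity formula, we show that no geometry lets a front outrun the one-dimensional wave of speed $c_*$. The arrival time $T$ satisfies $c_*T\ge d-C$, where $d$ is the geodesic distance from the source.

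We then compare the lag $c_*T-d$ with the linear quantity $\Lambda=-\log G-d$, where $G$ is the Green function of $1-\Delta$. For every reaction, the lag is at least a multiple of $\Lambda$. For $C^2$ monostable reactions it is also at most a multiple of $\Lambda$, up to a bounded error for pushed fronts and a logarithmic error for pulled fronts. When the boundary absorbs, we find a geometric condition that is necessary for propagation at speed $c_*$, and sufficient in the monostable case. We deduce that all three types of front travel at geodesic speed $c_*$ in Lipschitz epigraphs, and that periodic obstacles slow them down.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the rate at which a reaction-diffusion front crosses a domain of arbitrary shape. Let $\Omega\subset\R^N$ be open, connected, and unbounded, with outward normal $\nu$. We study
\begin{equation}\label{eq:main}
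\begin{cases}
\partial_t u=\Delta u+f(u)&\text{in }\Omega,\\
\partial_\nu u+\varrho^{-1}u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
with Dirichlet ($\varrho=0$), Robin ($0<\varrho<\infty$), or Neumann ($\varrho=\infty$) conditions. We call the boundary \emph{absorbing} when $\varrho<\infty$. Our only standing assumption on the shape of $\Omega$ is uniform smoothness: in a ball of fixed radius about each boundary point, $\Omega$ is the region above a graph with uniformly bounded $C^{2,\gamma}$ norm.

In the whole space, Aronson and Weinberger \cite{AW} showed that invading solutions spread at the speed $c_*$ of the slowest one-dimensional traveling wave. The front trails the sphere of radius $c_*t$ by a logarithmic distance \cite{Bramson,Gartner,Uchiyama85}. In a general domain, Huygens' principle suggests that the front should follow the \emph{geodesic} sphere of radius $c_*t$. This raises three questions. Can the front get ahead of that sphere? How far behind does it fall? And when is the prediction right to leading order?

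Berestycki and Graham \cite{BG} proved that the speed remains $c_*$ in the half-space with absorbing boundary, for monostable and ignition reactions and, under Dirichlet conditions, for bistable ones. Lou and Lu \cite{LL} treated convex Dirichlet cones for certain Fisher--KPP reactions. The paper \cite{BG} asks about cones with Robin conditions and other reactions, and singles out general domains as an important open problem. Later work has dealt with steady states in general domains \cite{BG2} and with KPP waves in the half-space \cite{BGKM}.

More is known under Neumann conditions. For KPP reactions, Berestycki, Hamel, and Nadirashvili \cite{BHN1,BHN2} showed that the speed is at most $c_*$ in all sufficiently regular domains, and that it is smaller in periodic domains other than straight cylinders. They also found thin cusps with infinite speed, so some uniform regularity is needed. Their upper bounds come from the linearized equation. For other reactions, this approach gives only the speed $2\sqrt{\sup f(v)/v}$, which exceeds $c_*$ in general.

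Outside the KPP class, the results we know of concern particular geometries. These include periodic media \cite{BH,DR,GHR}, exterior domains and domains with cylindrical branches \cite{BHM,GHS}, and funnels \cite{HZ}. Bistable fronts can be blocked altogether \cite{BBC,DR}, whereas monostable fronts invade very general Neumann domains \cite{Rossi}. To our knowledge, even the upper bound $c_*$ on the geodesic speed has been open for such reactions. It is not a local fact. A front in a narrowing Neumann channel, or a front converging on a point, does move faster than $c_*$.

We now fix our hypotheses. The reaction $f$ is continuous and piecewise $C^1$ on $[0,1]$, with $f(0)=f(1)=0$ and $f'(1^-)<0$. As in \cite{BG}, it belongs to one of three classes:
\begin{itemize}[itemsep=0.5ex]
\item \emph{monostable}: $f>0$ on $(0,1)$ and $f'(0^+)>0$;
\item \emph{ignition}: $f=0$ on $[0,\theta]$, $f>0$ on $(\theta,1)$, and $f'(\theta^+)>0$;
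\item \emph{bistable}: $f<0$ on $(0,\theta)$, $f>0$ on $(\theta,1)$, $f'(0^+)<0$, and $\int_0^1f>0$.
\end{itemize}
Here $\theta\in(0,1)$. In each case there is a least speed $c_*>0$ admitting a wave
\[
U''+c_*U'+f(U)=0,\qquad U'<0,\qquad U(-\infty)=1,\qquad U(+\infty)=0 .
\]
A monostable reaction is \emph{pushed} if $c_*>2\sqrt{f'(0)}$, and \emph{pulled} otherwise. We define the slope function $\eta$ on $[0,1]$ by $\eta(U)=-U'$ and $\eta(0)=\eta(1)=0$.

The initial datum $0\le u_0\le1$ is Lipschitz, compactly supported, and not identically zero. If $\varrho=0$, it vanishes on $\partial\Omega$. We fix a base point $o\in\Omega$ and a level $s\in(0,1)$, and define the \emph{arrival time}
\[
T(x):=\inf\{t\ge0: u(t,x)\ge s\}\in[0,\infty].
\]
Let $d(x,y)$ be the geodesic distance in $\Omega$, and let $d(x):=d(o,x)$. Let $\delta(x)$ be the distance to the absorbing boundary: $\delta=\dist(\cdot,\partial\Omega)$ if $\varrho<\infty$, and $\delta\equiv\infty$ if $\varrho=\infty$. Throughout, $C$ denotes large constants, and $\kappa$ and $k$ small positive ones. They may depend on $\Omega,\varrho,f,u_0,o$, and $s$, but not on the point or time in question.

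Our first result answers the first question.

\begin{theorem}\label{thm:limit}
Let $f$ be monostable, ignition, or bistable, and let $\varrho\in[0,\infty]$. Then
\begin{equation}\label{eq:energy-bound}
\int_\Omega e^{c_*(d-c_*t)}\big[|\nabla u|^2+\eta(u)^2\big]\,dx\le C\quad\text{for all }t\ge0,
\end{equation}
and $c_*T(x)\ge d(x)-C$ for all $x\in\Omega$.
\end{theorem}

Since $s$ is arbitrary, $\sup\{u(t,x):d(x)\ge c_*t+r\}\to0$ as $r\to\infty$, uniformly in $t$. Whatever time a front gains in one part of the domain, it must already have lost elsewhere.

We next consider the \emph{lag} $c_*T-d$. Curvature, absorption, and diffraction all contribute to it. We show that one linear quantity accounts for all of these effects. Let $G$ be the Green function of $1-\Delta$ in $\Omega$ with the boundary condition of \eqref{eq:main}, and define the \emph{linear lag}
\[
\Lambda(x):=-\log G(o,x)-d(x)\qquad\text{for }d(x)\ge3 .
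\]
It does not depend on $f$, and we shall see that it is bounded below.

\begin{theorem}\label{thm:lag}
Let $\varrho\in[0,\infty]$ and $d(x)\ge3$.
\begin{enumerate}[label=\textup{(\Alph*)},itemsep=1ex]
\item Let $f$ be monostable, ignition, or bistable. Then
\[
c_*T(x)-d(x)\ge\kappa\Lambda(x)-C .
\]
\item Let $f\in C^2([0,1])$ be monostable. There exist $K,R>0$ such that, whenever $\delta(x)\ge R$,
\[
c_*T(x)-d(x)\le
\begin{cases}
K\Lambda(x)+C&\text{if $f$ is pushed},\\
K\Lambda(x)+C\log d(x)&\text{if $f$ is pulled}.
\end{cases}
\]
\end{enumerate}
\end{theorem}

Thus, up to the stated errors, the lag of a monostable front is determined within a constant factor in every uniformly smooth domain. The restriction on $\delta$ is needed because $u$ may stay small near an absorbing boundary. The logarithm is needed as well: on the line $\Lambda$ is bounded, yet KPP fronts have Bramson's delay \cite{Bramson}. In $\R^N$ we have $\Lambda=\frac{N-1}2\log d+O(1)$, which gives the classical order of the delay. In an absorbing horn of width $x_1^\alpha$ with $0<\alpha<\frac12$, the lag along the axis has order $x_1^{1-2\alpha}$; see Example~\ref{ex:horn}.

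Theorem~\ref{thm:lag} shows that a monostable front obeys Huygens' principle exactly where $\Lambda=o(d)$. For absorbing boundaries this has an elementary description. Call a sequence $x_n\to\infty$ \emph{clear} if there are paths $\gamma_n$ in $\Omega$ from $o$ to $x_n$ such that
\begin{equation}\label{eq:clear}
\frac{|\gamma_n|}{d(x_n)}\to1\qquad\text{and}\qquad\frac{|\gamma_n\cap\{\delta<r\}|}{d(x_n)}\to0\quad\text{for every }r>0,
\end{equation}
where $|\cdot|$ denotes length.

\begin{theorem}\label{thm:full}
Let $\varrho<\infty$ and $x_n\to\infty$ in $\Omega$. For every reaction, if
\begin{equation}\label{eq:full}
c_*T(x_n)/d(x_n)\to1,
\end{equation}
then $(x_n)$ is clear. Conversely:
\begin{enumerate}[label=\textup{(\Alph*)},itemsep=1ex]
\item Let $f$ be monostable. There exists $R>0$ such that every clear sequence in $\{\delta\ge R\}$ satisfies \eqref{eq:full}.
\item Let $f$ be ignition or bistable, and let $s_1\in(\theta,1)$. There exists $R_0=R_0(f,s,s_1,N)$ such that \eqref{eq:full} holds whenever $u_0\ge s_1$ on the ball $B_{R_0}(o)\subset\Omega$ and \eqref{eq:clear} holds for paths contained in $\{\delta\ge R_0\}$.
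\end{enumerate}
\end{theorem}

We give two applications. The first requires no smoothness. It covers all convex cones, as well as the bistable Robin half-space, two cases in which \cite{BG} left the speed open.

\begin{corollary}\label{cor:epi}
Let $\Omega$ be the epigraph of a Lipschitz function, and let $\varrho\in[0,\infty]$. If $f$ is ignition or bistable, let $u_0$ be as in Theorem~\textup{\ref{thm:full}(B)}. Then there exists $R>0$ such that $c_*T(x)/d(x)\to1$ as $x\to\infty$ with $\dist(x,\partial\Omega)\ge R$.
\end{corollary}

The second shows that the slowing effect of periodic obstacles found in \cite{BHN1} is not special to KPP reactions.

\begin{corollary}\label{cor:periodic}
Let $\varrho=\infty$, and let $\overline\Omega$ be invariant under a lattice of translations with compact quotient. Suppose $\Omega$ is not invariant under all translations along a given unit vector $\mathbf e$. Then, for every reaction, there exists $\kappa>0$ such that $c_*T(x)\ge(1+\kappa)\,x\cdot\mathbf e-C$.
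\end{corollary}

Some questions remain. We do not identify the best constants in Theorem~\ref{thm:lag}, and we do not study the state left behind near the boundary. Part (B) of that theorem fails for bistable reactions because of blocking. We do not know whether it holds for ignition and bistable reactions in domains without narrow passages.

Our proofs draw on several earlier ideas. Exponentially weighted energies in a moving frame go back to Fife and McLeod \cite{FM}, and they characterize the wave speed in cylinders \cite{LMN}. An, Henderson, and Ryzhik \cite{AHR} relate them to the slope function $\eta$. A general domain has no moving frame, so we use geodesic weights instead, as in the linear estimates of Agmon \cite{Agmon} and Davies \cite{Davies}. The Hardy inequality that we build from two Green functions is an instance of the supersolution construction \cite{DFP}. For Theorem~\ref{thm:lag}(B) we use the multiplier of Benguria and Depassier \cite{BD}, and we compare the front with a vector field in the spirit of the relative entropy method of \cite{FLS}.

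We prove Theorem~\ref{thm:limit} in Section~\ref{sec:limit}. In Section~\ref{sec:linear} we express $\Lambda$ as the cost of a flow from $o$ to $x$. We use this flow to prove parts (A) and (B) of Theorem~\ref{thm:lag} in Sections~\ref{sec:lower} and~\ref{sec:mono}, respectively. Section~\ref{sec:full} contains the proofs of Theorem~\ref{thm:full} and the corollaries.

\section{The speed limit}\label{sec:limit}

From now on we write $c=c_*$.

\subsection{Standard estimates}

Let $B(x,r)$ denote a geodesic ball, so that $\kappa\min\{r,1\}^N\le|B(x,r)|\le Cr^N$. The word ``Lipschitz'' refers to the geodesic distance. Recall that $|\nabla d|=1$ almost everywhere. Uniform smoothness lets us cover $\Omega$, with bounded overlap, by open subsets of geodesic diameter at most $1$, each star-shaped with respect to a ball of fixed radius. We call these sets \emph{patches}. We can arrange that every geodesic ball of some fixed radius lies in a patch.

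The quadratic form of $-\Delta$ is
\[
Q(M):=\int_\Omega|\nabla M|^2+\varrho^{-1}\int_{\partial\Omega}M^2,\qquad M\in V:=H^1(\Omega).
\]
When $\varrho=0$, we take $V=H^1_0(\Omega)$ and omit all boundary integrals.

By parabolic theory \cite{LSU}, $u\in C([0,\infty);V)$ and $\partial_tu\in L^2_{\rm loc}((0,\infty);V)$. The solution is uniformly continuous on $[0,\infty)\times\overline\Omega$, and $|\nabla u|+|D^2u|\le C$ for $t\ge1$. Chaining the Harnack inequality, up to the boundary if $\varrho=\infty$, we obtain
\begin{equation}\label{eq:harnack}
u(t',y)\ge e^{-C(t'-t)}u(t,x)\quad\text{if }t\ge1,\quad t'\ge t+1+d(x,y),\quad\delta(x),\delta(y)\ge1.
\end{equation}
By uniform continuity, we can fix $0<r_0\le\min\{1,\dist(o,\partial\Omega)\}$ such that
\begin{equation}\label{eq:arrival}
\eta(u)\ge\kappa\ \text{ on }\ [T(x),T(x)+r_0]\times B(x,r_0)\quad\text{if }x\notin\supp u_0\text{ and }T(x)<\infty.
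\end{equation}
Call $x$ \emph{admissible} if $\varrho>0$ or $\delta(x)\ge r_0$. After reducing $r_0$, every $x$ with $T(x)<\infty$ is admissible.

\subsection{A monotonicity formula}

The equation for $U$ is equivalent to
\begin{equation}\label{eq:factor}
f=\eta\,(c-\eta').
\end{equation}
The function $-U'$ is a positive solution of the linear equation $v''+cv'+f'(U)v=0$, whose coefficients are bounded. By the Harnack inequality, $\eta'(U)=-U''/U'$ is bounded. So $\eta$ is Lipschitz.

Given a bounded Lipschitz function $\lambda$ on $\Omega$, we set
\[
g:=e^{c(\lambda(x)-ct)},\qquad X:=c\nabla u+\partial_tu\,\nabla\lambda,
\]
and
\[
\F(t):=\int_\Omega g\big[|\nabla u|^2+\eta(u)^2\big]+\varrho^{-1}\int_{\partial\Omega}gu^2 .
\]

\begin{lemma}\label{lem:monotone}
For almost every $t>0$,
\[
\F'=-\int_\Omega g\Big[(\partial_tu-c\eta(u))^2+|X|^2+(1-|\nabla\lambda|^2)(\partial_tu)^2\Big]-c^2\varrho^{-1}\int_{\partial\Omega}gu^2 .
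\]
\end{lemma}

\begin{proof}
We differentiate and integrate by parts. The boundary condition cancels the boundary terms containing $\partial_tu$, so
\[
\F'=-c^2\F+2\int_\Omega g\,\partial_tu\,\big(-\Delta u+\eta\eta'-c\nabla\lambda\cdot\nabla u\big).
\]
By \eqref{eq:factor}, $-\Delta u+\eta\eta'=c\eta-\partial_tu$. The formula follows on completing the two squares.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:limit}}]
Take $\lambda=\min\{d,n\}$. Then $|\nabla\lambda|\le1$, so $\F(t)\le\F(0)\le C$ uniformly in $n$. Letting $n\to\infty$ gives \eqref{eq:energy-bound}. If $x\notin\supp u_0$ and $T(x)<\infty$, then \eqref{eq:energy-bound} and \eqref{eq:arrival} yield $e^{c(d(x)-cT(x))}\le C$. At all other points the bound on $T$ is trivial.
\end{proof}

\begin{remark}\label{rem:lipschitz}
Beyond integration by parts, this proof uses only the uniform continuity of $u$ and the lower bound on the volume of balls. Both hold in uniformly Lipschitz domains, the former by the De Giorgi--Nash theory \cite{LSU,Nittka}. So Theorem~\ref{thm:limit} holds in such domains too.
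\end{remark}

\section{The linear lag}\label{sec:linear}

In this section and the next two, we fix an admissible target $x_*$ with $d(x_*)\ge3$. All constants are independent of $x_*$.

\subsection{A flow from the source to the target}

Let $\phi_o,\phi_*\in C_c^\infty(\Omega)$ be translates of one fixed nonnegative bump of integral $1$, supported in $B(o,r_0)$ and $B(x_*,r_0)$ respectively, at a fixed positive distance from $\partial\Omega$. Let $G_o,G_*\in V$ solve $(1-\Delta)G_o=\phi_o$ and $(1-\Delta)G_*=\phi_*$ with our boundary condition. Define
\[
Z:=\int_\Omega\phi_oG_*=\int_\Omega\phi_*G_o,\qquad m:=\frac{2G_oG_*}{Z},\qquad\ell:=\frac12\log\frac{G_*}{G_o},
\]
and
\[
\xi:=\nabla\ell,\qquad q:=|\xi|^2-1,\qquad\Pi:=\frac12\Big(\frac{\phi_o}{G_o}+\frac{\phi_*}{G_*}\Big).
\]
Then $\mu_o:=\phi_oG_*/Z$ and $\mu_*:=\phi_*G_o/Z$ are probability densities, and
\begin{equation}\label{eq:div}
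m\xi=Z^{-1}(G_o\nabla G_*-G_*\nabla G_o),\qquad\dv(m\xi)=\mu_o-\mu_* .
\end{equation}
We view $m$ and $\xi$ as the density and velocity of a unit flow from $o$ to $x_*$.

\begin{lemma}\label{lem:flow}
The following hold.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0.5ex]
\item We have $|\xi|\le C$ in $\Omega$ and $|\nabla\xi|+|\nabla\log m|\le C$ in $\{\delta\ge1\}$. Also $\Pi\asymp\phi_o+\phi_*$, and $m\asymp1$ on $\supp\Pi$.
\item The numbers $\ell(x_*)$, $-\ell(o)$, and $\bar\ell:=\sup|\ell|$ all equal $\frac12(d+\Lambda)(x_*)+O(1)$.
\item For every Lipschitz function $\psi$,
\[
\int_\Omega m\xi\cdot\nabla\psi=\int_\Omega\psi\,(\mu_*-\mu_o).
\]
\item We have $\int_\Omega(q+\Pi)M^2\le Q(M)$ for all $M\in V$. Moreover, $Q(\sqrt m)=\int_\Omega mq+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By comparison, $G_o\asymp1$ on $\supp\phi_o$ and $G_*\asymp1$ on $\supp\phi_*$. By the Harnack inequality, $G_o\asymp Z$ on $\supp\phi_*$, $G_*\asymp Z$ on $\supp\phi_o$, and $Z\asymp G(o,x_*)$. The same comparisons hold at the points $o$ and $x_*$.

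The Harnack and Schauder estimates bound the first two derivatives of $\log G_o$ and $\log G_*$ in $\{\delta\ge1\}$. If $\varrho>0$, the gradient bounds extend to the boundary. Suppose $\varrho=0$. Near a boundary point, normalize $G_o$ and $G_*$ by their values at a nearby interior point. By the Carleson and Schauder estimates, they are then bounded in $C^{2,\gamma}$, and by the Hopf lemma they exceed $\kappa\delta$. So the logarithm of their ratio has bounded gradient. This proves (i).

The maximum principle gives $G_*\le CZ^{-1}G_o$ and $G_o\le CZ^{-1}G_*$ in $\Omega$. Since $-\log Z=(d+\Lambda)(x_*)+O(1)$, we obtain (ii).

For bounded $\psi$, we get (iii) by testing the equation for $G_*$ with $\psi G_o$, testing that for $G_o$ with $\psi G_*$, and subtracting. Since $m\xi\in L^1$, the general case follows by truncation.

Finally, $\sqrt m$ is a multiple of $e^\ell G_o$, so it lies in $V$. It satisfies the boundary condition, and a computation gives $-\Delta\sqrt m=(q+\Pi)\sqrt m$. Test this equation with $M^2/\sqrt m$, for $M$ in the usual dense class of compactly supported functions. We find
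\[
Q(M)-\int_\Omega(q+\Pi)M^2=\int_\Omega m\,\big|\nabla(M/\sqrt m)\big|^2\ge0 .
\]
Testing instead with $\sqrt m$ and using $\int\Pi m=2$, we complete the proof of (iv).
\end{proof}

The linear lag is the cost of this flow. It has two parts: the deviation of $\xi$ from the geodesic direction, and the Dirichlet energy of $\sqrt m$. We write $\Lambda_*:=1+|\Lambda(x_*)|$.

\begin{lemma}\label{lem:cost}
If $\psi$ is Lipschitz and $|\nabla\psi|=1$ almost everywhere, then
\begin{equation}\label{eq:cost}
\int_\Omega m|\xi-\nabla\psi|^2+Q(\sqrt m)=2\big[(d+\Lambda)(x_*)-\psi(x_*)+\psi(o)\big]+O(1).
\end{equation}
In particular, $\Lambda(x_*)\ge-C$, and
\begin{equation}\label{eq:budget}
\int_\Omega mq^2+Q(\sqrt m)\le C\Lambda_*,\qquad\max\Big\{\int_\Omega m,\ \int_\Omega m|\xi|^2\Big\}\le d(x_*)+C\Lambda_* .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:flow}(iv), the left side of \eqref{eq:cost} equals $2\int m\xi\cdot\nabla(\ell-\psi)+2$. We evaluate this using (ii) and (iii). Now take $\psi=d$. Since $|q|\le C|\xi-\nabla d|$, the first bound in \eqref{eq:budget} follows. For the second, $\int m|\xi|^2=(d+\Lambda)(x_*)+O(1)$ and $\int mq\ge-2$.
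\end{proof}

At inadmissible points, the bound $\Lambda\ge-C$ follows from the admissible case and the Carleson estimate.

\subsection{Absorbing boundaries}

A cheap flow must avoid an absorbing boundary.

\begin{lemma}\label{lem:layer}
For all $r\ge1$, we have $\int_{\{\delta\le r\}}m\le Cr^{N+1}\Lambda_*$. Hence $\int_\Omega me^{-k\delta}\le C(k)\Lambda_*$ for each $k>0$.
\end{lemma}

\begin{proof}
We may assume $\varrho<\infty$. Let $M=\sqrt m$. On a patch adjacent to $\partial\Omega$, the Friedrichs inequality bounds $\int M^2$ by a multiple of the nearby part of $Q(M)$. Every patch meeting $\{\delta\le r\}$ is joined to such a patch by a chain of at most $Cr$ patches with overlaps of measure at least $\kappa$. By the Poincar\'e inequality, the integral of $M^2$ over the first patch is at most $Cr$ times the part of $Q(M)$ near the chain. Each patch is used by at most $Cr^N$ chains. We sum and apply \eqref{eq:budget}.
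\end{proof}

\section{The lower bound on the lag}\label{sec:lower}

We now use Lemma~\ref{lem:monotone} with a weight whose gradient may exceed $1$. The Hardy inequality in Lemma~\ref{lem:flow}(iv) pays for the excess.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:lag}(A)}]
We may assume that $T(x_*)<\infty$, so that $x_*$ is admissible. We may also assume that $x_*\notin\supp u_0$, since $\Lambda$ is bounded on bounded sets of admissible points. Composing $d$ with a triangle wave, we obtain a bounded function $\tilde d$ with $|\nabla\tilde d|=1$ almost everywhere and $\tilde d=d$ on $\{d\le d(x_*)+1\}$. For a small constant $\alpha>0$, we take
\[
\lambda:=(1-\alpha)\tilde d+\alpha\ell .
\]
The time integrals below converge. Indeed, $\lambda$ is bounded, and Lemma~\ref{lem:monotone} with the zero weight shows that $e^{-c^2t}[(\partial_tu)^2+|\nabla u|^2+\eta^2]$ and the boundary term are integrable in space and time.

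\medskip\noindent{\bf Step 1.}
Let $y:=|\xi-\nabla\tilde d|$, so that $|q|\le Cy$ and $y\le C$. Then
\[
P:=|\nabla\lambda|^2-1=\alpha q-\alpha(1-\alpha)y^2\qquad\text{and}\qquad|P|\le C\alpha y .
\]
For small $\alpha$, it follows that $|P|\le\frac12$ and $P+2P^2\le\alpha q$. With $v:=\partial_tu-c\eta$, we obtain
\[
P(\partial_tu)^2\le c^2\eta^2(P+2P^2)+\big(\tfrac12+|P|\big)v^2\le\alpha c^2q\eta^2+v^2 .
\]
So Lemma~\ref{lem:monotone} gives
\[
\F'\le-\int_\Omega g|X|^2-c^2\varrho^{-1}\int_{\partial\Omega}gu^2+\alpha c^2\int_\Omega qg\eta^2 .
\]
In particular, $\F(t)\le C\F(0)$ for $t\le1$. Let $\vartheta(t):=\min\{t,1\}$, and define
\[
M(x)^2:=\int_0^\infty g\,\vartheta^2\eta(u)^2\,dt,\qquad\mathcal D:=\int_0^\infty\Big[\int_\Omega g|X|^2+c^2\varrho^{-1}\int_{\partial\Omega}gu^2\Big]dt .
\]
Integrating in time, we find
\begin{equation}\label{eq:dissipation}
\mathcal D\le C\F(0)+\alpha c^2\int_\Omega qM^2 .
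\end{equation}

\medskip\noindent{\bf Step 2.}
The function $M$ lies in $V$, because it is the $L^2_t$ norm of an element of $L^2(\R_+;V)$. Since $c\nabla g=-\partial_tg\,\nabla\lambda$, an integration by parts in time yields
\[
c\nabla(M^2)=2\int_0^\infty g\,\vartheta\eta\,\big(\vartheta\eta'X+\vartheta'\eta\nabla\lambda\big)\,dt .
\]
By Cauchy--Schwarz, $|\nabla M|^2\le C\int_0^\infty g|X|^2dt+C\int_0^1g\eta^2dt$. On the boundary we use $\eta(u)\le Cu$. Therefore $Q(M)\le C[\mathcal D+\F(0)]$. Combining this with \eqref{eq:dissipation} and Lemma~\ref{lem:flow}(iv), we obtain
\[
\mathcal D+\alpha c^2\int_\Omega\Pi M^2\le C\F(0)+C\alpha\mathcal D .
\]
We now fix $\alpha$ so small that the last term is absorbed. Then
\[
\int_\Omega\Pi M^2\le C\F(0)\le Ce^{c\lambda(o)} .
\]
By \eqref{eq:arrival}, the left side is at least $\kappa e^{c(\lambda(x_*)-cT(x_*))}$. So Lemma~\ref{lem:flow}(ii) gives
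\[
cT(x_*)\ge\lambda(x_*)-\lambda(o)-C\ge d(x_*)+\alpha\Lambda(x_*)-C.\qedhere
\]
\end{proof}

\section{Monostable fronts}\label{sec:mono}

In this section $f$ is monostable, and we prove Theorem~\ref{thm:lag}(B). We average the arrival times of the different levels of $u$ to form a function $\sigma(x)$. We then show that, up to errors controlled by $\Lambda_*$, the derivative of $\sigma$ along the flow $m\xi$ is at most $1/c$.

\subsection{Local growth}

We begin with rough estimates, which do not require $f\in C^2$.

\begin{lemma}\label{lem:growth}
There exist $R\ge1$ and $s_0\in(0,s]$ such that the following hold for $t\ge1$ and $x,y\in D:=\{\delta\ge R\}$.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0.5ex]
\item If $t'\ge t+C(1+d(x,y))$, then $u(t',y)\ge\min\{s_0,\ e^{k(t'-t)}u(t,x)\}$.
\item If $u(t,x)\ge s_0$ and $t'\ge t$, then $1-u(t',x)\le Ce^{-k\min\{t'-t,\,\delta(x)\}}$.
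\end{enumerate}
\end{lemma}

\begin{proof}
For small $\beta>0$, the function $\psi_r:=(e^{-\beta d(y,\cdot)}-e^{-\beta r})_+$ satisfies
\begin{equation}\label{eq:psi}
|\nabla\psi_r|^2\le2\beta^2\big(\psi_r^2+e^{-2\beta r}\mathbf 1_{B(y,r)}\big).
\end{equation}
Choose $k,\bar s>0$ with $f(v)\ge3kv$ on $[0,\bar s]$. Since $|B(y,r)|\le Cr^N$, we can fix $\beta$ and $r$ so that $\psi_r$ has Rayleigh quotient at most $k$. Let $R\ge r+1$. Minimizing this quotient over the functions in $V$ that vanish outside $B(y,r)$, we obtain $\psi\ge0$ with $-\Delta\psi\le k\psi$ weakly in $\Omega$, boundary condition included. It is bounded, and we normalize $\sup\psi=1$.

Let $h=1+d(x,y)+r$. By \eqref{eq:harnack}, $u(t+h,\cdot)\ge b:=e^{-Ch}u(t,x)$ on $B(y,r)$. From time $t+h$ on, $u$ therefore lies above the subsolution $\min\{\bar s,\,be^{2k(\,\cdot\,-t-h)}\}\psi$. We use this at time $t'-r-1$ and apply \eqref{eq:harnack} again. This gives
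\[
u(t',y)\ge C^{-1}\min\big\{\bar s,\ e^{2k(t'-t)-Ch}u(t,x)\big\},
\]
which implies (i).

For (ii), let $r=\kappa\min\{t'-t,\delta(x)\}$, which we may assume to be large. If $\kappa$ is small, (i) gives $u\ge s_0$ on $[t'-r,t']\times B(x,r)$. There $v=1-u$ satisfies $\partial_tv\le\Delta v-kv$. Center $\psi_r$ at $x$ and take $4\beta^2\le k$. By \eqref{eq:psi},
\[
\frac{d}{dt}\int v^2\psi_r^2\le2\int v^2|\nabla\psi_r|^2-2k\int v^2\psi_r^2\le-k\int v^2\psi_r^2+Cr^Ne^{-2\beta r}.
\]
So the integral is exponentially small in $r$ at time $t'$. Since $|\nabla u|\le C$, so is $v(t',x)$.
\end{proof}

For $x\in D$, let $\tau(x):=\inf\{t\ge1:u(t,x)\ge s_0\}$. By (i), $\tau$ is finite and
\begin{equation}\label{eq:coarse}
|\tau(x)-\tau(y)|\le C(1+d(x,y))\quad\text{for }x,y\in D.
\end{equation}
We increase $R$ so that (ii) gives $T\le\tau+C$ on $D$. We may assume that $D$ is nonempty. By \eqref{eq:coarse}, the function $\hat\tau(x):=\inf_{y\in D}[\tau(y)+C(1+d(x,y))]$ is $C$-Lipschitz on all of $\Omega$, and $\tau\le\hat\tau\le\tau+C$ on $D$.

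\subsection{Weights on the wave}

From now on $f\in C^2$. Let $a:=-U''/U'=\eta'(U)$. By \eqref{eq:factor}, $c-a=f(U)/\eta(U)$. Because $f$ is monostable and $\eta$ is Lipschitz,
\begin{equation}\label{eq:coercive}
\kappa_0:=\tfrac14\inf(c-a)>0\qquad\text{and}\qquad\eta(v)\asymp v(1-v).
\end{equation}
Also $a'=f'(U)-a(c-a)$, so $a$, $a'$, and $a''$ are bounded.

The function $w_0:=e^{cz}U'(z)^2$ solves $w_0'=(c-2a)w_0$. We recall the classical asymptotics of the minimal wave as $z\to+\infty$ \cite{AW,Uchiyama78}. If $f$ is pushed, $U$ decays exponentially at a rate greater than $c/2$. If $f$ is pulled, $U$ is comparable to $e^{-cz/2}$ or to $ze^{-cz/2}$. Thus on $\R_+$ we have $w_0\asymp e^{-kz}$ in the pushed case, and $w_0\asymp(1+z)^j$ with $j\in\{0,2\}$ in the pulled case.

For $L\ge1$, define
\[
\omega(L,z):=\begin{cases}1&\text{if $f$ is pushed},\\ \log^2\big(1+e^{\kappa_0(L-z)}\big)&\text{if $f$ is pulled},\end{cases}
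\]
and
\[
w:=\frac{w_0\,\omega}{\int_\R w_0\,\omega\,dz},\qquad W(L,z):=\int_{-\infty}^zw,\qquad p:=-\frac{\omega'}{\omega}.
\]
Here primes denote $\partial_z$. Then $0\le p\le2\kappa_0$, so
\begin{equation}\label{eq:w}
w'=(c-2a-p)w\qquad\text{and}\qquad w'+aw\ge2\kappa_0w .
\end{equation}

\begin{lemma}\label{lem:weights}
Uniformly in $L\ge1$:
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0.5ex]
\item $w\le C$, and $w(L,z)\le Cw(L,0)\,e^{cz/2}U'(z)^2$ for $z\le0$.
\item $1-W\le Ce^{-kz}$ if $f$ is pushed, and $1-W\le Ce^{-k(z-L)}$ if $f$ is pulled.
\item $\int p^2w\,dz\le CL^{-2}$.
\item Each of $\beta_1:=w$, $\beta_2:=(c-a)w$, and $\beta_3:=\partial_LW$ satisfies
\[
|\beta|+|\beta'|+|\beta''|+|\partial_L\beta|+|\partial_L\beta'|\le Cw .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In the pushed case nothing depends on $L$, and the claims are immediate. Let $f$ be pulled. Then $\int w_0\omega\asymp L^{j+3}$, and (i) and (ii) follow from the formula for $\omega$. Since $p^2\omega\le C\min\{1,e^{2\kappa_0(L-z)}\}$, we obtain (iii).

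For (iv), note that $p\asymp(1+(L-z)_+)^{-1}$ and $|\partial_Lp|=|p'|\le Cp$. Let $\bar p:=\int pw\,dz$, so that $\bar p\le C/L$. Then $\partial_Lw=(p-\bar p)w$ and $|\partial_L\bar p|\le C\bar p$. Hence
\[
|\partial_Lw|+|\partial_L^2w|\le C(p+L^{-1})w .
\]
In view of \eqref{eq:w}, it remains to bound $\partial_L^iW=\int_{-\infty}^z\partial_L^iw=-\int_z^\infty\partial_L^iw$ for $i=1,2$. If $z\le L/2$, the first integral is at most $CL^{-1}W\le Cw$ in absolute value. If $z\ge L/2$, the second is at most $C\int_z^\infty pw$. This is also at most $Cw$, because $\int_z^\infty w_0|\omega'|\le Cw_0(z)\,\omega(L,z)$ for such $z$.
\end{proof}

We let $L$ vary along the flow:
\[
L(x):=\begin{cases}1+\bar\ell-|\ell(x)|&\text{if $f$ is pushed},\\ \big(1+\bar\ell-|\ell(x)|\big)^{1/2}&\text{if $f$ is pulled}.\end{cases}
\]
By Lemma~\ref{lem:flow}, $\bar\ell-|\ell|\le C(1+\min\{d,d(\cdot,x_*)\})$. In particular, $L\le C$ near $o$ and $x_*$. In the pulled case $|\nabla L|\le C/L$. In the pushed case $L$ serves only to record errors, and all terms containing $\partial_L$ vanish. We set
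\[
H:=\Lambda_*\ \text{ if $f$ is pushed},\qquad H:=\Lambda_*+\log d(x_*)\ \text{ if $f$ is pulled}.
\]
Our goal is to show that $cT(x_*)\le d(x_*)+CH$ when $x_*\in D$.

Apply Lemma~\ref{lem:flow}(iii) to a primitive of $L^{-2}$, viewed as a function of $\ell\in[-\bar\ell,\bar\ell]$. This gives $\int m|\xi|^2L^{-2}\le CH$. Since $1\le2|\xi|^2+4q^2$, \eqref{eq:budget} yields
\begin{equation}\label{eq:L}
\int_\Omega mL^{-2}\le CH .
\end{equation}

\subsection{The mean arrival time}

Write $u=U(\zeta)$. Then $\partial_t\zeta+c=\Delta\zeta+a(\zeta)(1-|\nabla\zeta|^2)$. In terms of $Y:=\nabla\zeta-\xi$, this reads
\begin{equation}\label{eq:zeta}
\partial_t\zeta+c=\dv Y+\dv\xi-a\,\big(q+2\xi\cdot Y+|Y|^2\big).
\end{equation}
For $x\in D$, let $S:=\hat\tau+\delta$, which is infinite when $\varrho=\infty$, and write
\[
\av{F}(x):=\int_1^{S(x)}F(t,x)\,dt .
\]
Inside these brackets, functions of $(L,z)$ are evaluated at $(L(x),\zeta(t,x))$. We define
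\[
\sigma:=\av{W}\qquad\text{and}\qquad E:=\av{w|Y|^2}.
\]
Thus $\sigma$ is a mean arrival time, and $E$ measures the misalignment between the front and the flow.

\begin{lemma}\label{lem:sigma}
On $D$, the function $E$ is locally bounded, $\av w\le C$, and $\av{p^2w}\le CL^{-2}$. Moreover, there is a $C$-Lipschitz function $\hat\sigma$ on $\Omega$ with $|\hat\sigma-\sigma|\le C$ on $D$, $\hat\sigma(o)\le C$, and $\hat\sigma(x_*)\ge T(x_*)-C$.
\end{lemma}

\begin{proof}
Fix $x\in D$. By Lemma~\ref{lem:growth}(ii) and \eqref{eq:coercive},
\begin{equation}\label{eq:late}
\zeta(t,x)\le C-k(t-\tau(x))\quad\text{for }\tau(x)\le t\le S(x).
\end{equation}
For $1\le t<\tau(x)$ we have $\zeta>U^{-1}(s_0)$. By Lemma~\ref{lem:growth}(i) with $y=x$, the set of such times at which $\zeta$ lies in a given unit interval has diameter at most $C$. Now $w$ and $p^2w$ vary by bounded factors on unit intervals, and by Lemma~\ref{lem:weights}(i) they decay exponentially on $\R_-$ relative to their values at $0$. So $\av w\le C\int w\,dz=C$ and $\av{p^2w}\le C\int p^2w\,dz\le CL^{-2}$. Since $|\nabla\zeta|\le C/|U'(\zeta)|$, Lemma~\ref{lem:weights}(i) and \eqref{eq:late} also show that $E$ is locally bounded.

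For a constant $L\ge1$, let $\sigma_0(x,L):=\int_1^{\tau(x)}W(L,\zeta)\,dt$. The preceding facts give
\[
\sigma(x)=\sigma_0(x,L(x))+O(1),\qquad|\partial_L\sigma_0|\le C,\qquad\tau-CL\le\sigma_0\le\tau .
\]
Let $x,y\in D$ and $h=C(1+d(x,y))$. If $1+h\le t<\tau(y)$, then $t-h<\tau(x)$ by \eqref{eq:coarse}, and $u(t,y)\ge u(t-h,x)$ by Lemma~\ref{lem:growth}(i). Since $W$ is increasing in $z$, we obtain $\sigma_0(y,L)\le\sigma_0(x,L)+h$. It follows that $\sigma$ satisfies \eqref{eq:coarse}, and we define $\hat\sigma$ in the same way as $\hat\tau$. Comparing with any fixed point of $D$, we get $\hat\sigma(o)\le C$. The last claim holds because $L(x_*)\le C$.
\end{proof}

We next collect the error terms. Choose $n$ so large that $\int_{\{d\ge n-1\}}m\le1$. Let $0\le\chi\le1$ be a $C$-Lipschitz function with bounded support in $\{\delta>R\}$, equal to $1$ on $\{\delta\ge R+1,\ d\le n\}$. Set $A:=\{\delta\le R+2\}\cup\{d\ge n-1\}$. For a sufficiently small $k>0$, define $\eps>0$ on $D$ by
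\[
\eps^2:=q^2+|\nabla\log m|^2+L^{-2}+e^{-k\delta}+\mathbf 1_A .
\]
By \eqref{eq:div} and Lemma~\ref{lem:flow}(i), we have $\eps\le C$ and $|\dv\xi|+|\nabla\chi|\le C\eps$. By \eqref{eq:budget}, Lemma~\ref{lem:layer}, and \eqref{eq:L},
\begin{equation}\label{eq:eps}
\int_Am+\int_Dm\eps^2\le CH .
\end{equation}

We shall use three rules of calculation. Let $\beta(L,z)$ satisfy $|\beta|+|\beta'|+|\partial_L\beta|\le Cw$. Then, almost everywhere in $D$,
\begin{align}
\nabla\av\beta&=\av{\beta'(\xi+Y)}+O(\eps),\label{eq:rule1}\\
\dv\av{\beta Y}&=\av{\beta\dv Y+\beta'(\xi+Y)\cdot Y}+O\big(\eps\sqrt E+\eps^2\big),\label{eq:rule2}\\
\av{\beta\,\partial_t\zeta}&=-\textstyle\int_\R\beta\,dz+O(\eps).\label{eq:rule3}
\end{align}
The errors have three sources. The terms containing $\partial_L\beta$ carry a factor $|\nabla L|\le C\eps$. At the upper limit $t=S$, \eqref{eq:late} and Lemma~\ref{lem:weights}(i) give $W+w(1+|Y|)\le Ce^{-k\delta}$, and $S$ is Lipschitz; if $S=\infty$, the same bounds justify differentiation under the integral sign. At the lower limit, Theorem~\ref{thm:limit} and $|\nabla u|\le C$ imply that $u(1,x)\le Ce^{-kd(x)}$. Hence $\zeta(1,x)\ge kd(x)-C$, and Lemma~\ref{lem:weights}(ii) gives $1-W\le Ce^{-kd}\le C/L$ at $t=1$.

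If the front were an exact wave, $\av\beta$ would equal $c^{-1}\int\beta\,dz$. The next lemma controls the difference. It is what makes our final bound linear in $\Lambda$.

\begin{lemma}\label{lem:average}
For $i=1,2,3$, the function $b_i:=\av{\beta_i}-c^{-1}\int_\R\beta_i\,dz$ satisfies
\[
\int m\chi^2b_i^2\le C\int m\chi^2(\eps^2+E).
\]
\end{lemma}

\begin{proof}
We drop the index $i$. By Lemmas~\ref{lem:weights} and~\ref{lem:sigma}, $|b|\le C$. Multiply \eqref{eq:zeta} by $\beta$ and by $\beta'$, and integrate in time. Using \eqref{eq:rule2}, \eqref{eq:rule3}, and $\int\beta'\,dz=0$, we find
\[
cb=\dv\av{\beta Y}+O(\eps+\sqrt E+E),\qquad c\av{\beta'}=\dv\av{\beta'Y}+O(\eps+\sqrt E+E).
\]
By \eqref{eq:rule1}, $\nabla b=\xi\av{\beta'}+O(\eps+\sqrt E)$. So there are vector fields $F_1,F_2=O(\sqrt E)$ such that
\begin{equation}\label{eq:b}
b=\dv F_1+O(\eps+\sqrt E+E),\qquad\nabla b=\xi\dv F_2+O(\eps+\sqrt E+E).
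\end{equation}

Let $P$ be a patch that meets $\Omega\setminus A$, so that $\chi=1$ on $P$. Let $I:=\int_P(\eps^2+E)$ and $\bar b:=\int_Pb$. Take a bump $\phi\in C_c^\infty(P)$ of fixed shape and integral $1$. Bogovski\u\i's formula \cite[Section~III.3]{Galdi} provides a vector field $\Psi\in H^1_0(P)$ with
\[
\dv\Psi=b-\bar b\phi\qquad\text{and}\qquad\|\Psi\|_{H^1(P)}\le C\|b\|_{L^2(P)}.
\]
The kernel in that formula is $O(|x-y|^{1-N})$, so we also have $\|\Psi\|_\infty\le C$. Now
\[
\int_Pb^2=\bar b\int_Pb\phi-\int_P\Psi\cdot\nabla b .
\]
We insert \eqref{eq:b} and integrate the divergences by parts. Since $|\xi|+|\nabla\xi|\le C$ and $|\bar b|\le C\min\{1,\|b\|_{L^2(P)}\}$, the right side is at most $C\|b\|_{L^2(P)}\sqrt I+CI$. Hence $\int_Pb^2\le CI$.

The density $m$ is comparable to a constant on $P$, so we can sum over these patches with the weight $m$. On $A$ we simply use $b^2\le C\le C\eps^2$.
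\end{proof}

\subsection{The upper bound on the lag}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:lag}(B)}]
\noindent{\bf Step 1.}
We first bound $\xi\cdot\nabla\sigma$ pointwise. Since $\xi\cdot\nabla\zeta=1+q+\xi\cdot Y$, equation \eqref{eq:zeta} gives
\[
c\,\xi\cdot\nabla\zeta=-\partial_t\zeta+\dv Y+\dv\xi+(c-a)q+(c-2a)\,\xi\cdot Y-a|Y|^2 .
\]
We multiply by $w$ and integrate in time. Note that $-\av{w\,\partial_t\zeta}\le1$. By \eqref{eq:rule2} and \eqref{eq:w}, the terms containing $Y$ add up to
\[
\dv\av{wY}-\av{(w'+aw)|Y|^2}+\av{pw\,\xi\cdot Y}+O\big(\eps\sqrt E+\eps^2\big).
\]
The second term is at most $-2\kappa_0E$. The third is $O(\eps\sqrt E)$ by Lemma~\ref{lem:sigma}. Moreover,
\[
\nabla\sigma=\av{w\nabla\zeta}+\av{\partial_LW}\nabla L+O(\eps^2).
\]
With $n_1:=\dv\xi$, $n_2:=q$, and $n_3:=c\,\xi\cdot\nabla L$, we conclude that
\begin{equation}\label{eq:pointwise}
c\,\xi\cdot\nabla\sigma\le1+\dv\av{wY}-\kappa_0E+C\eps^2+\sum_in_i\av{\beta_i}.
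\end{equation}
We omit $i=3$ in the pushed case. Then $|n_i|\le C\eps$ for each $i$.

Let $\bar z(L):=\int zw\,dz$. Then $\int\beta_3\,dz=-\bar z'(L)$, which is bounded. Integrating the identity in \eqref{eq:w} gives $\int\beta_2\,dz=\frac c2+O(L^{-1})$. Therefore
\begin{equation}\label{eq:first-order}
\sum_in_i\av{\beta_i}=\Gamma+\sum_in_ib_i+O(\eps^2),\qquad\Gamma:=\frac1c\dv\xi+\frac q2-\xi\cdot\nabla[\bar z(L)].
\end{equation}

\medskip\noindent{\bf Step 2.}
Although $\Gamma$ is only of order $\eps$, we claim that
\begin{equation}\label{eq:Gamma}
\int m\chi^2\,\Gamma\le CH .
\end{equation}
By \eqref{eq:div}, $m\dv\xi=-\xi\cdot\nabla m+\mu_o-\mu_*$. So removing the factor $\chi^2$ changes the integral by at most $C+C\int_A(m+|\nabla m|)$. This is at most $CH$, by \eqref{eq:eps}, \eqref{eq:budget}, and Cauchy--Schwarz.

Without the cutoff, we treat the three terms separately. Applying Lemma~\ref{lem:flow}(iii) to $\log(m+\alpha)$ and letting $\alpha\to0$, we obtain $\int\xi\cdot\nabla m=O(1)$. By Lemma~\ref{lem:flow}(iv) and \eqref{eq:budget}, $\int mq\le C\Lambda_*$. Finally, $\int m\xi\cdot\nabla[\bar z(L)]=O(1)$ by Lemma~\ref{lem:flow}(iii), because $L\le C$ near $o$ and $x_*$. This proves \eqref{eq:Gamma}.

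\medskip\noindent{\bf Step 3.}
We integrate \eqref{eq:pointwise} against $m\chi^2$. Let $\mathcal E:=\int m\chi^2E$, which is finite by Lemma~\ref{lem:sigma}. The divergence produces no boundary term: $\chi$ vanishes near an absorbing boundary, and $Y\cdot\nu=0$ on a Neumann boundary. Thus
\[
\int m\chi^2\dv\av{wY}\le C\int m\chi\,\eps\sqrt E\le C\sqrt{H\mathcal E}.
\]
By Lemma~\ref{lem:average} and \eqref{eq:eps}, $\int m\chi^2|n_ib_i|\le C\sqrt{H(H+\mathcal E)}$. Together with \eqref{eq:first-order}, \eqref{eq:Gamma}, and \eqref{eq:budget}, these bounds give
\[
c\int m\chi^2\,\xi\cdot\nabla\sigma\le\int_\Omega m-\kappa_0\mathcal E+C\sqrt{H\mathcal E}+CH\le d(x_*)+CH .
\]
The function $\psi:=\hat\sigma+\chi^2(\sigma-\hat\sigma)$ is Lipschitz on $\Omega$. It satisfies $|\psi-\hat\sigma|\le C$ and $\nabla\psi=\chi^2\nabla\sigma+O(\mathbf 1_A)$. So Lemma~\ref{lem:flow}(iii), \eqref{eq:eps}, and Lemma~\ref{lem:sigma} yield
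\[
\int m\chi^2\,\xi\cdot\nabla\sigma\ge\hat\sigma(x_*)-\hat\sigma(o)-CH\ge T(x_*)-CH .
\]
Hence $cT(x_*)\le d(x_*)+CH$. Since $\Lambda_*\le\Lambda(x_*)+C$, the proof is complete.
\end{proof}

\section{Propagation at full speed}\label{sec:full}

\subsection{Absorbing boundaries}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:full}}]
Suppose \eqref{eq:full} holds. Then $x_n$ is eventually admissible, and $\Lambda(x_n)=o(d(x_n))$ by Theorem~\ref{thm:lag}(A) and Lemma~\ref{lem:cost}. For $r\ge1$, let
\[
d_r(x):=\inf_\gamma\big(|\gamma|+|\gamma\cap\{\delta<r\}|\big),
\]
where $\gamma$ runs over paths from $o$ to $x$. Then $|\nabla d_r|\le1+\mathbf 1_{\{\delta\le r\}}$. Take $x_*=x_n$. By Lemma~\ref{lem:flow}(iii), \eqref{eq:budget}, and Lemma~\ref{lem:layer},
\[
d_r(x_n)\le\int_\Omega m|\xi|+C\int_{\{\delta\le r\}}m+C\le d(x_n)+Cr^{N+1}\Lambda_* .
\]
So $d_r(x_n)/d(x_n)\to1$ for every $r$. A diagonal argument produces paths satisfying \eqref{eq:clear}.

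For the converse statements, Theorem~\ref{thm:limit} leaves only the upper bound on $T$ to prove. We use the spreading theorem in $\R^N$ \cite{AW}. If $f$ is ignition or bistable and $s_1\in(\theta,1)$, there exists $r_1$ such that the solution with datum $s_1\mathbf 1_{B_{r_1}}$ tends to $1$ uniformly on $\{|x|\le c't\}$ for each $c'\in(0,c)$. If $f$ is monostable, this holds with $s_1=s_0$ and $r_1=1$. The whole-space solution is the locally uniform limit of Dirichlet solutions in large balls. So for each $c'\in(0,c)$ and each sufficiently large $h$, there exists $R(c',h)>h+r_1$ such that, if $\dist(y,\partial\Omega)\ge R(c',h)$,
\begin{equation}\label{eq:step}
u(t,\cdot)\ge s_1\text{ on }B_{r_1}(y)\quad\Longrightarrow\quad u(t+h/c',\cdot)\ge\max\{s,s_1\}\text{ on }B_{h+r_1}(y).
\end{equation}

Cut $\gamma_n$ into arcs of length $h$, the last one possibly shorter. Call an arc \emph{good} if it begins at a point where $\delta\ge r$, where $r\ge R(c',h)$ is large and fixed. The other arcs lie in $\{\delta<r+h\}$, so there are $o(d(x_n))$ of them.

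In case (A), take $R$ as in Section~\ref{sec:mono} and $r\ge R+h$. By Lemma~\ref{lem:growth}(i) and \eqref{eq:step}, $\hat\tau$ increases by at most $h/c'+C$ along a good arc. It increases by at most $Ch$ along any arc. Thus $\limsup T(x_n)/d(x_n)\le1/c'+C/h$. We let $h\to\infty$ and then $c'\to c$.

In case (B), fix one valid pair $(c_0,h_0)$ and let $R_0:=R(c_0,h_0)$. Take $h$ to be a multiple of $h_0$. Starting from $o$, we carry the hypothesis of \eqref{eq:step} along $\gamma_n$. A good arc takes time $h/c'$. Any other arc takes time at most $h/c_0$, because it lies in $\{\delta\ge R_0\}$. So $\limsup T(x_n)/d(x_n)\le1/c'$, and we let $c'\to c$.
\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{cor:epi}}]
The lower bound on $T$ follows from Remark~\ref{rem:lipschitz}. The argument for case (B) above uses only balls inside $\Omega$, so it applies to every boundary condition and needs no smoothness. It also applies to monostable $f$. Indeed, we can move $o$ far from the boundary, and then the subsolution in Lemma~\ref{lem:growth} eventually raises $u$ above a fixed level on $B_1(o)$.

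It remains to find the paths. Given $x$ with $\dist(x,\partial\Omega)\ge R_0$, translate a geodesic from $o$ to $x$ upward by $\sqrt{d(x)}$, and join it to $o$ and $x$ by vertical segments. The translated part is at distance at least $\kappa\sqrt{d(x)}$ from $\partial\Omega$. The distance to $\partial\Omega$ is nondecreasing in the upward direction, so it is at least $R_0$ on the segments. These paths have the required properties as $x\to\infty$.
\end{proof}

\subsection{Periodic obstacles}

\begin{proof}[Proof of Corollary~\textup{\ref{cor:periodic}}]
By \eqref{eq:cost} with $\psi=x\cdot\mathbf e$,
\[
I:=\int_\Omega\big(m|\xi-\mathbf e|^2+|\nabla\sqrt m|^2\big)=2\big[(d+\Lambda)(x_*)-x_*\cdot\mathbf e\big]+O(1).
\]
By hypothesis, $\mathbf e\cdot\nu\not\equiv0$ on $\partial\Omega$. So there exists $\phi\in C_c^\infty(\R^N)$ with $\int_\Omega\mathbf e\cdot\nabla\phi=1$. Let $P\subset\Omega$ be a bounded connected Lipschitz domain that contains $\Omega\cap\supp\phi$ and whose lattice translates cover $\Omega$. Let $\bar m$ be the mean of $m$ over $P$. If $\supp\phi$ does not meet $\supp\Pi$, then Lemma~\ref{lem:flow}(iii) and the Poincar\'e inequality give
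\[
\bar m=\int_\Omega(\bar m\,\mathbf e-m\xi)\cdot\nabla\phi\le C\int_P\big(|\nabla m|+m|\xi-\mathbf e|\big).
\]
By Cauchy--Schwarz, $\int_Pm\le C\int_P(m|\xi-\mathbf e|^2+|\nabla\sqrt m|^2)$. The same holds for all lattice translates of $P$, except for a bounded number on which $m\le C$. Summing, we get $\int_\Omega m\le CI+C$.

On the other hand, $x_*\cdot\mathbf e-C\le\int m\xi\cdot\mathbf e\le C\int m$. Therefore
\[
(d+\Lambda)(x_*)\ge(1+\kappa)\,x_*\cdot\mathbf e-C .
\]
In Section~\ref{sec:lower} we showed that $cT\ge(1-\alpha)d+\alpha(d+\Lambda)-C$. Since $d(x)\ge x\cdot\mathbf e-C$, the corollary follows.
\end{proof}

\subsection{Horns}

We close with a domain in which monostable fronts attain full speed, but lag by a power of the distance.

\begin{example}\label{ex:horn}
Let $N\ge2$, $\varrho<\infty$, and $0<\alpha<\frac12$. Suppose $\Omega$ agrees with $\{x_1>0,\ |x'|<x_1^\alpha\}$ outside a bounded set, and let $x_*=(l,0)$ with $l$ large. Then $d(x_*)=l+O(1)$. We claim that $\Lambda(x_*)\asymp l^{1-2\alpha}$.

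By \eqref{eq:budget}, the Friedrichs inequality on cross-sections, and Lemma~\ref{lem:flow}(iii),
\[
C\Lambda_*\ge\int_{\{x_1>C\}}mx_1^{-2\alpha}\ge\kappa\int_{\{x_1>C\}}m\xi\cdot\nabla\big(x_1^{1-2\alpha}\big)\ge\kappa\,l^{1-2\alpha}-C .
\]
For the upper bound, let $r(x_1):=\min\{x_1^\alpha,\sqrt{l+1-x_1}\}$, and take a smooth $\phi$ supported in the unit ball of $\R^{N-1}$ with $\int\phi^2=1$. On $\{C\le x_1\le l\}$, set $\tilde m:=r^{1-N}\phi(x'/r)^2$ and $\tilde\xi:=(1,x'r'/r)$. Then $\tilde m\tilde\xi$ is divergence-free and has unit flux. We extend $\sqrt{\tilde m}$ by a cutoff at each end, and use Lemma~\ref{lem:flow}(ii) and (iv):
\begin{align*}
(d+\Lambda)(x_*)-C\le\int\tilde m\,\tilde\xi\cdot\xi&\le\frac12\int\tilde m\big(|\tilde\xi|^2+1+q\big)\\
&\le l+C+C\int_C^l\big[(r')^2+r^{-2}\big]\,dx_1\le l+C\,l^{1-2\alpha}.
\end{align*}
This proves the claim. By Theorem~\ref{thm:lag}, the lag at $x_*$ is at least of order $l^{1-2\alpha}$ for every reaction, and exactly of that order for $C^2$ monostable reactions.
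\end{example}

\end{document}
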